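\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\bar{\Phi}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1:}\ }
\newcommand{\done}{\ $\blacksquare$\par\medskip}

\begin{document}
\title{Sharp Efficiency Bounds for Nondifferentiable Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper obtains an explicit efficiency bound, sharp at high confidence
levels, for every piecewise linear transform of a regular parameter. Over all
estimators, the local asymptotic minimax probability of an error exceeding $t$
standard errors is $(\Lambda+o(1))(1-\Phi(t))$ as $t\to\infty$, where $\Lambda$
is the spectral radius of the graph of steepest ascents of the transform. The
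constant is $2$ for a regular parameter, and $m/\sqrt{m-1}$ for the largest of
$m\geq2$ tied and equally precise means. It also governs the loss $|x|^p$ as
$p\to\infty$. An explicit estimator with a data-dependent bias adjustment attains
the bound. The constant adjustment of Song (2014) attains it for convex
piecewise linear transforms, but can miss it by an arbitrarily large factor
otherwise. For the largest of independently estimated means, the minimax risk is
determined at fixed confidence levels up to an explicit error, uniformly in the
number of means and their variances. The order of the bound is also found for
every convex transform, with the exact constant when the ties form an analytic
manifold.

\medskip\noindent\textsc{Key words.} Nonregular Parameters; Local Asymptotic
Minimax Risk; Fixed-Length Confidence Intervals; Largest Mean; Spectral Radius.

\noindent\textsc{AMS Classification.} 62C20, 62F12, 62F25.
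\end{abstract}
\maketitle

\section{Introduction}

This paper asks how accurately one can estimate
\[
\theta=g(\beta),
\]
when $\beta\in\R^d$ has a semiparametric efficiency bound but the known map $g$
has a kink at the true value. The following two cases are typical.

\head{Example 1 (The Best Treatment)} An experiment estimates the effects
$\beta_1,\dots,\beta_d$ of $d$ treatments, and $\theta=\max_j\beta_j$ is to be
reported with a margin of error. Intersection bounds under partial
identification have the same form (Chernozhukov, Lee and Rosen (2013)).\done

\head{Example 2 (The Best Guarantee)} Treatment $l=1,\dots,L$ is evaluated at
$d_l$ sites, with effects $\beta_{lj}$. The largest effect that a single
treatment delivers at all of its sites is $\theta=\max_l\min_j\beta_{lj}$. This
map is neither convex nor concave.\done

No regular estimator exists at a kink (Hirano and Porter (2012)), so it is natural
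to compare estimators by their local asymptotic maximal risks. Le Cam's theory
leads to a minimax problem in a Gaussian shift experiment, but it does not solve
that problem. Blumenthal and Cohen (1968) solved it for the larger of two means
under squared error. Song (2014) proposed a general solution for
translation-scale equivariant maps, namely the plug-in estimator plus an
optimally chosen constant. Fang (2014) established optimality within a class of
plug-in estimators, and Ponomarev (2022) studied additive adjustments placed both
inside and outside the map. Takatsu and Kuchibhotla (2024) gave lower bounds that
need no differentiability and recover the sharp constant in regular problems.

This paper solves the Gaussian problem in the regime that concerns confidence
statements, where the error probability is small or the loss is steep. For
regular parameters this regime has been studied on the logarithmic scale
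(Puhalskii and Spokoiny (1998)) and with sharp constants (Ermakov (2012)). A kink
is invisible on the logarithmic scale. Its whole cost lies in the factor that
multiplies the normal tail.

The main finding (Theorems 1 and 2) is that, for every piecewise linear $g$, this
factor is a spectral radius. After standardizing, join two points at unit
distance whenever the map rises from one to the other at its maximal slope. If
$\Lambda$ is the spectral radius of this graph, the shortest fixed-length interval
of level $1-\alpha$ has half-length
\[
z_{\alpha/\Lambda}+o(1/z_\alpha)\quad\text{standard errors, as }\alpha\to0,
\]
where $z_\alpha$ is the upper $\alpha$-quantile of $N(0,1)$. A regular parameter
has $\Lambda=2$. When all effects are tied and their estimates are independent and
equally precise, $\Lambda=d/\sqrt{d-1}$ in Example 1, and
$\Lambda=(d_1+\dots+d_L)^{1/2}$ in Example 2 if $L,d_l\geq2$. In both cases the
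multiplicity correction that cannot be avoided is about the square root of the
Bonferroni correction.

Three further results are obtained. Theorem 3 determines when a constant bias
adjustment is efficient in this regime. It is efficient in Example 1 but not
always in Example 2, so the risk bound of Song (2014) does not hold in its stated
generality. Theorem 4 gives nearly matching bounds for Example 1 at a fixed
confidence level. Theorem 5 treats convex maps that are not piecewise linear,
such as norms and largest eigenvalues.

Several ingredients have precedents. Equally spaced least favorable priors for
zero-one loss go back to Zeytinoglu and Mintz (1984). Goldenshluger, Juditsky and
Nemirovski (2015, Section 3) shifted pairwise tests by a Perron--Frobenius
eigenvector to bound from above the risk of testing finitely many hypotheses. The
bias adjustment below uses that idea; here it has to work over a continuum of
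parameters and match a lower bound exactly. For maps built from maxima and minima
of independent coordinates, the graph contains the sensitivity graph of a Boolean
function, whose spectral radius appears in Huang (2019) and Aaronson, Ben-David,
Kothari, Rao and Tal (2021).

Section 2 defines the graph. Section 3 gives the bound and the estimator. Section
4 turns to convex maps, and Section 5 concludes. The proofs are in the Appendix.

\section{Nondifferentiable Transforms and Their Ascent Graphs}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution
function, $\Pb\equiv1-\Phi$, and $Z=(Z_1,\dots,Z_d)^\top\sim N(0,I_d)$. The
Euclidean norm is written $|\cdot|$. For positive quantities, $a\sim b$ means
$a/b\to1$, and $a\asymp b$ means that $a/b$ and $b/a$ are bounded. A map on $\R^d$
is \emph{piecewise linear} if $\R^d$ is covered by finitely many closed convex
polyhedra with nonempty interiors, called cells, on each of which it is affine.

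We observe $n$ i.i.d.\ draws. The tangent set $H$ at the true law $P_0$ is a
closed linear subspace of $L_2(P_0)$. Each $h\in H$ is the score of a path through
$P_0$ that is differentiable in quadratic mean. We write $P_{n,h}$, $\E_h$ and
$\beta_n(h)$ for the law of the sample, its expectation and the value of $\beta$
at time $n^{-1/2}$ on this path, and $\beta_0$ for the value of $\beta$ at $P_0$.

\head{Assumption 1} There is $\tilde\beta\in H^d$ such that
$\sqrt n(\beta_n(h)-\beta_0)\to\int\tilde\beta h\,dP_0$ for every $h\in H$, and
$\Sigma\equiv\int\tilde\beta\tilde\beta^\top dP_0$ is nonsingular.

\head{Assumption 2} The map $g$ is Lipschitz. The limit
$\tilde g_0(z)\equiv\lim_{s\downarrow0}\{g(\beta_0+sz)-g(\beta_0)\}/s$ exists for
all $z$ and is not identically zero.
\medskip

Let $\sigma$ be the Lipschitz constant of $x\mapsto\tilde g_0(\Sigma^{1/2}x)$, and
put
\[
G(x)\equiv\tilde g_0(\Sigma^{1/2}x)/\sigma .
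\]
Then $G$ is positively homogeneous with Lipschitz constant one. If $g$ is
differentiable, $\sigma^2$ is the usual variance bound. If $g$ is piecewise
linear, $\sigma^2$ is the largest variance bound among the pieces that meet at
$\beta_0$.

For the rest of this section let $G$ be piecewise linear. Let $\mathcal A$ be the
set of its gradients on the cells, $V\equiv\{a\in\mathcal A:|a|=1\}$, and $m$ the
number of elements of $V$. The \emph{ascent graph} has vertex set $\R^d$, and an
edge $x\to y$ whenever
\[
G(y)-G(x)=|y-x|=1.
\]
Its \emph{spectral radius} is
\begin{equation}\label{Lambda}
\Lambda\equiv\sup\Big\{2\sum_{x\to y}u(x)u(y):\ u\geq0\text{ has finite support},\
\sum_xu(x)^2=1\Big\}.
\end{equation}
This is the norm of the adjacency operator $A$ of the undirected graph, acting on
square summable functions. Let $W_j$ be the largest number of walks of length $j$
from one vertex, with directions ignored. Let $D^+$ and $D^-$ be the largest
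numbers of edges leaving and entering one vertex, and set
\[
\Lambda_0\equiv\min_{q>0}\max\{D^+q,\ D^-/q,\ q+1/q\}.
\]

\head{Lemma 1} (i) \emph{For all $x,y$, we have
$G(y)-G(x)\leq\max_{a\in\mathcal A}a^\top(y-x)$. In particular, every edge has its
direction $y-x$ in $V$.}

\noindent(ii) \emph{Near the midpoint of an edge with direction $v$, $G$ is affine
with gradient $v$. Hence distinct edges have distinct midpoints. A vertex with
both entering and leaving edges has one of each, with the same direction.}

\noindent(iii) \emph{If the edges have weights $q_e>0$ such that
$\sum_{e\text{ leaving }x}q_e+\sum_{e\text{ entering }x}q_e^{-1}\leq\lambda$ for
all $x$, then $\Lambda\leq\lambda$.}

\noindent(iv) \emph{$2\leq\Lambda\leq\Lambda_0$, and
$\Lambda^j\leq W_j\leq(2j+1)^{m/2}\Lambda^j$ for all $j$.}
\medskip

Each $W_j$ is determined by finitely many linear feasibility problems, so (iv)
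gives $\Lambda$ to any accuracy. Often there is a closed form.

\head{Examples 3} (a) Let $G$ be convex. Then $\Lambda=\Lambda_0=2$ if $m=1$, and
\[
\Lambda=\Lambda_0=m/\sqrt{m-1}\quad\text{if }m\geq2 .
\]
This covers Example 1 under any $\Sigma$, and the value of a linear program over
a known polytope with estimated objective coefficients.

\noindent(b) Let $G(x)$ be the $j$-th largest coordinate of $x$, where
$2\leq j\leq d-1$. Then $\Lambda=\Lambda_0=\sqrt{j(d-j+1)}$.

\noindent(c) Let $G(x)=\max_{l\leq L}\min_{j\leq d_l}x_{lj}$, where $L,d_l\geq2$
and $d=\sum_ld_l$. Then $\Lambda=\sqrt d$ and
$\Lambda_0=\sqrt{L\max_ld_l}$.\done

\section{Efficiency Bounds and Efficient Estimators}

\subsection{Loss Functions and the Risk Bound}

Let $\tau:[0,\infty)\to[0,\infty)$ be nondecreasing and lower semicontinuous. For
a sequence of estimators $\hat\theta$, define
\[
\mathcal R_*(\hat\theta;\tau)\equiv\sup_{M,I}\ \liminf_{n\to\infty}\ \max_{h\in I}
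\E_h\min\big\{\tau\big(\sqrt n\,|\hat\theta-g(\beta_n(h))|/\sigma\big),M\big\},
\]
where $M>0$ and $I$ runs over the finite subsets of $H$. Define $\mathcal R^*$ in
the same way with $\limsup$. The Gaussian minimax risk is
\[
R(\tau)\equiv\inf_\delta\sup_{\xi\in\R^d}\E\,\tau(|\delta(X)-G(\xi)|),
\qquad X=\xi+Z,
\]
where $\delta$ may be randomized. The next lemma is a standard consequence of Le
Cam's theory.

\head{Lemma 2} \emph{Under Assumptions 1 and 2,
$\mathcal R_*(\hat\theta;\tau)\geq R(\tau)$ for every $\hat\theta$.}
\medskip

We write $\alpha^*(t)$ for $R(\tau)$ when $\tau(s)=1\{s>t\}$, and $R_p$ when
$\tau(s)=s^p$. Thus $1-\alpha^*(t)$ is the best coverage that an interval of length
at most $2t$ can guarantee. When $G$ is linear, $\alpha^*(t)=2\Pb(t)$ and
$R_p=\E|Z_1|^p$.

\head{Theorem 1} \emph{Let $G$ be piecewise linear. Then, as $t\to\infty$ and
$p\to\infty$,}
\[
\alpha^*(t)\sim\Lambda\,\Pb(t)\qquad\text{\emph{and}}\qquad
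R_p\sim\frac{\Lambda}{2}\,\E|Z_1|^p .
\]

To see where the graph comes from, write the mean as $\xi=2tx$. A large error is
almost always a confusion of $2tx$ with $2ty$ for a neighbor $y$ of $x$, and it
occurs when $X$ falls near the midpoint. Raising the estimate there by $c/t$
multiplies the error probability at the lower endpoint by $e^c$, and at the upper
endpoint by $e^{-c}$. Since distinct edges have distinct midpoints, these
exchanges can be made separately. A leading eigenvector balances them, and its
square is an asymptotically least favorable prior.

\subsection{An Efficient Estimator}

An eigenvector cannot be used directly, because it need not exist and the graph is
discontinuous in $x$. We use a smoothed substitute. Take integers $k=k(t)\to\infty$
with $k=o(\log t)$. For $v\in V$, let
\[
\Delta_v(x)\equiv\tfrac12-G(x+\tfrac v2)+G(x),\qquad
w_v(x)\equiv\max\{1-k\Delta_v(x),0\}.
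\]
Here $\Delta_v\geq0$ measures how far a half step falls short of steepest ascent.
Define the smoothed adjacency operator
\[
A_kf(x)\equiv\sum_{v\in V}\big\{w_v(x)w_v(x+\tfrac v2)f(x+v)
+w_v(x-v)w_v(x-\tfrac v2)f(x-v)\big\}.
\]
With $B\equiv\mathrm{Id}+A_k$ and $\mathbf1$ the constant function, put
\begin{equation}\label{c}
u\equiv\Big(\prod_{i=0}^{k-1}B^i\mathbf 1\Big)^{1/k},\qquad
c(y)\equiv\log\frac{k^{-1}+\sum_vw_v(y)\,u(y+\frac v2)}
{k^{-1}+\sum_vw_v(y-\frac v2)\,u(y-\frac v2)} .
\end{equation}
The upper bounds in Theorem 1 are attained by
\begin{equation}\label{delta}
\delta_t(X)\equiv G(X)+\frac1t\,c\Big(\frac X{2t}\Big),
\end{equation}
with $t=\sqrt p$ for the power loss. This rule evaluates $G$ at finitely many
points, and does not require the value of $\Lambda$. We now remove its dependence
on $\beta_0$ and $\Sigma$.

\head{Assumption 3} Under $P_{n,h}$, for each $h\in H$,
$\sqrt n(\hat\beta-\beta_n(h))$ converges in distribution to $N(0,\Sigma)$, and
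$\hat\Sigma=\Sigma+O_P(n^{-1/2})$ with $\hat\Sigma$ positive definite.
\medskip

Let $g$ be piecewise linear, and take $\varepsilon_n\to0$ with
$\sqrt n\varepsilon_n\to\infty$. Let $\hat{\mathcal B}$ collect the gradients of
$g$ on the cells within distance $\varepsilon_n$ of $\hat\beta$. Define
$\hat\sigma\equiv\max_{b\in\hat{\mathcal B}}|\hat\Sigma^{1/2}b|$ and
\[
\hat V\equiv\Big\{\frac{\hat\Sigma^{1/2}b}{\hat\sigma}:b\in\hat{\mathcal B},\
|\hat\Sigma^{1/2}b|\geq\hat\sigma-\varepsilon_n\Big\},\qquad
\hat G(y)\equiv\frac{\sqrt n}{2t\hat\sigma}\,
g\Big(\hat\beta+\frac{2t\hat\Sigma^{1/2}y}{\sqrt n}\Big).
\]
Let $\hat c$ be the number $c(0)$ in (\ref{c}), computed from $(\hat G,\hat V)$ in
place of $(G,V)$, with $\hat c=0$ if $\hat\sigma=0$. The proposed estimator is
\[
\hat\theta_t\equiv g(\hat\beta)+\frac{\hat\sigma\hat c}{t\sqrt n}.
\]

\head{Theorem 2} \emph{Let $g$ be piecewise linear and let Assumptions 1--3 hold.
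Then $\mathcal R^*(\hat\theta_t;\tau)\sim\Lambda\Pb(t)$ as $t\to\infty$ for
$\tau(s)=1\{s>t\}$, and
$\mathcal R^*(\hat\theta_{\sqrt p};\tau)\sim(\Lambda/2)\E|Z_1|^p$ as $p\to\infty$
for $\tau(s)=s^p$.}

\subsection{Constant Bias Adjustment}

Under the power loss, the bound in Theorem 1 of Song (2014) is, in our units,
\[
S_p\equiv\inf_{b\in\R}\sup_{\xi\in\R^d}\E|G(\xi+Z)+b-G(\xi)|^p .
\]

\head{Theorem 3} \emph{Let $G$ be piecewise linear. Then
$S_p/R_p\to\Lambda_0/\Lambda$ as $p\to\infty$.}
\medskip

By Examples 3, a constant adjustment is efficient in this limit for all convex
piecewise linear maps, and for order statistics of independent and equally precise
estimates. In Example 3(c) it is efficient only if the blocks have equal sizes.
With one block of size $d/2$ and the others of size two, $\Lambda_0/\Lambda$
exceeds $\sqrt{d/8}$.

For a small example, take i.i.d.\ $N(\beta,I_5)$ observations with mean $\bar Y$,
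$\beta_0=0$, and
\[
g(\beta)=\max\{\min\{\beta_1,\beta_2,\beta_3\},\min\{\beta_4,\beta_5\}\}.
\]
This model and the loss $s^p$ satisfy the assumptions of Song's Theorem 1,
including the convexity of the loss added in his corrigendum. Yet
$n^{-1/2}\delta_{\sqrt p}(\sqrt n\bar Y)$ has normalized risk at most
$(\sqrt{5/6}+o(1))S_p$, uniformly in $\beta$ and $n$. So that theorem fails for
large $p$. In the proof of his Lemma 3, the noise distribution is constructed after
the local parameter has been chosen, and is then treated as if it did not depend
on that choice.

\section{Further Results for Convex Transforms}

\subsection{Fixed Confidence Levels}

The constant $\Lambda$ counts only the pieces of largest variance, so the limit in
Theorem 1 is not uniform in $\Sigma$. For maxima we can be more precise. Let
\[
G(x)=\max_{j\leq J}a_j^\top x,\qquad\sigma_j\equiv|a_j|>0,\qquad\max_j\sigma_j=1 .
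\]
For $2\Pb(t)\leq\alpha<1$, let $c_j(\alpha)\geq0$ be the solution of
\begin{equation}\label{cj}
\Pb\Big(\frac{t+c_j}{\sigma_j}\Big)+\Pb\Big(\frac{t-c_j}{\sigma_j}\Big)=\alpha .
\end{equation}
This is the largest bias that the $j$-th piece alone can tolerate. Call the two
terms on the left $\alpha_j^+(\alpha)$ and $\alpha_j^-(\alpha)$; the first decreases
in $\alpha$. Let $\alpha_0=\alpha_0(t)$ be the smallest $\alpha\geq2\Pb(t)$ with
$\sum_j\alpha_j^+(\alpha)\leq\alpha$. Let $\bar\alpha(t)$ be the maximal
probability of an error exceeding $t$ for the estimator
\[
\max_{j\leq J}\{a_j^\top X-c_j(\alpha_0)\}.
\]

\head{Theorem 4} (i) \emph{If the $a_j$ are orthogonal, then for all $J$, all
$\sigma_1,\dots,\sigma_J$ and all $t>0$,}
\[
\alpha_0\big(1-\sqrt{2\alpha_0}\,\big)\leq\alpha^*(t)\leq\bar\alpha(t)\leq\alpha_0 .
\]
(ii) \emph{If $a_i^\top a_j\leq\rho\sigma_i\sigma_j$ for all $i\neq j$, where
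$0<\rho<1$, then both $\alpha^*(t)$ and $\bar\alpha(t)$ equal
$\alpha_0(1+O(e^{-\kappa t^2}))$ as $t\to\infty$. Here $\kappa>0$ and the implied
constant depend only on $J$ and $\rho$.}

\head{Example 4} For $J\geq2$ independent estimates with unit variance, the
resulting interval for the largest mean is
\[
\big[\max\nolimits_jX_j-z_{\alpha_0/J},\ \max\nolimits_jX_j+z_{\alpha_0(1-1/J)}\big].
\]
Dudewicz and Tong (1971) optimized over intervals whose endpoints are at fixed
distances from $\max_jX_j$. Theorem 4 shows that little can be gained outside that
family. At $\alpha_0=0.05$ and $J=10,100,1000$, the lengths are $4.27$, $4.94$ and
$5.54$, against $5.61$, $6.96$ and $8.11$ for the two-sided Bonferroni interval.
Inequality (\ref{finite}) below, with $s=1$, shows that no interval of these lengths
can guarantee coverage above $95.4\%$.\done

\subsection{A Continuum of Ties}

If $G$ is not piecewise linear, the factor multiplying $\Pb(t)$ can grow with $t$.
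For convex maps the square root found in Example 3(a) persists.

\head{Theorem 5} (i) \emph{If $G$ is convex, then for $t\geq t_0$,
\[
\alpha^*(t)\asymp\big(t^{-1}P\{G(Z)>\sqrt2\,t\}\big)^{1/2},
\]
where $t_0$ and the implied constants depend only on $d$.}

\noindent(ii) \emph{Let $G(x)=\max_{v\in V}v^\top x$, where $V$ is a compact
connected real-analytic submanifold of the unit sphere, without boundary and of
dimension $\nu\geq1$. Then, as $t\to\infty$,}
\[
\alpha^*(t)\sim\vol(V)^{1/2}\Big(\frac{t^2}{4\pi}\Big)^{\nu/4}\Pb(t).
\]

Part (ii) covers the Euclidean norm, and the largest eigenvalue of a symmetric
matrix observed in isotropic noise. By (\ref{tube}) below, the corresponding
factor for the plug-in estimator at the origin has order $t^\nu$, against the
optimal $t^{\nu/2}$.

\section{Conclusion}

At high confidence, the difficulty of estimating a piecewise linear transform of a
regular parameter is described by two numbers: the largest variance bound
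$\sigma^2$ of its pieces, and the spectral radius $\Lambda$ of its ascent graph.
An efficient estimator adjusts the bias of the plug-in estimator, and in general
the adjustment must vary with the local position of the data. The results do not
give the minimax risk for a fixed power such as squared error. They also leave open
maps that are neither convex nor piecewise linear.

\section{Appendix: Mathematical Proofs}

The letter $C$ denotes constants that do not depend on $t$, $k$ or $\xi$. We often
use the following facts. If $|r-t|\leq\sqrt t$ and $|b|\leq C\log t$, then uniformly
as $t\to\infty$,
\begin{equation}\label{mills}
\Pb(r-b/t)\sim e^b\,\Pb(r),\qquad P\{|Z|>r+1\}=o(\Pb(r)).
\end{equation}
For $a,b,r>0$ and $\gamma=rz-\log(a/b)$,
\begin{equation}\label{pair}
a^2\varphi(z+r)=ab\,\varphi(r)e^{-z^2/2}e^{-\gamma},\qquad
b^2\varphi(z-r)=ab\,\varphi(r)e^{-z^2/2}e^{\gamma}.
\end{equation}
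In Bayes lower bounds for $\alpha^*(t)$, we argue as if no estimate were within $t$
of two values of $G$ that differ by exactly $2t$. This is justified by dilating the
prior by $1+\epsilon$ and letting $\epsilon\downarrow0$ at fixed $t$, since the
normal densities converge in $L_1$.

\head{Proof of Lemma 1} (i) Cut the segment from $x$ to $y$ into pieces that each
lie in one cell.

(ii) If $y$ is the midpoint, the Lipschitz property gives
\[
\tfrac12-|z-\tfrac v2|\leq G(y+z)-G(y)\leq|z+\tfrac v2|-\tfrac12 .
\]
So $G$ is differentiable at $y$ with gradient $v$, and a piecewise linear map is
affine near a point of differentiability. If $x-v\to x\to x+v'$, then
$2\leq|v+v'|$, so $v=v'$.

(iii) Sum the inequalities $2u(x)u(y)\leq q_eu(x)^2+q_e^{-1}u(y)^2$ over the edges
$e=(x\to y)$.

(iv) By homogeneity, for $v\in V$ there are arbitrarily large balls on which $G$
has gradient $v$. So the graph contains arbitrarily long directed paths, and
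$\Lambda\geq2$. Constant weights in (iii), together with (ii), give
$\Lambda\leq\Lambda_0$. The symmetric nonnegative matrix $A^j$ has norm
$\Lambda^j$ and largest row sum $W_j$, so $\Lambda^j\leq W_j$. Each row has
Euclidean norm at most $\Lambda^j$ and at most $(2j+1)^m$ nonzero entries. The
Cauchy--Schwarz inequality gives the last bound.\done

\head{Verification of Examples 3} (a) Here $G(x)=\max_{a\in\mathcal A}a^\top x$.
If $x\to x+v$, then $v$ attains the maximum at the midpoint. It is the only
maximizer at $x+v$, because $a^\top v<1$ for $a\neq v$. Hence $D^-=1$. The graph
contains the $m$ paths $0\to v\to2v\to\cdots$, so $D^+=m$. If $m\leq2$, the choice
$q=1$ gives $\Lambda_0\leq2$. If $m\geq3$, take $q=(m-1)^{-1/2}$. Then
$mq=q+1/q=m/\sqrt{m-1}$ bounds $\Lambda_0$ from above. On the union of the paths,
$u(iv)=q^i$ is a square summable eigenvector with this eigenvalue, which bounds
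$\Lambda$ from below.

In (b) and (c), $V$ consists of the coordinate vectors. We use that
$\Lambda_0=\sqrt{D^+D^-}$ when $D^+,D^-\geq2$, as is seen from
$q=\sqrt{D^-/D^+}$ and $D^++D^-\leq D^+D^-$.

(b) If an edge leaves $x$, exactly $j-1$ coordinates exceed $G(x)$, and the
coordinate that is raised is not among them. So $D^+\leq d-j+1$, and symmetrically
$D^-\leq j$. The vectors in $\{0,1\}^d$ with $j-1$ or $j$ ones span a bipartite
graph with constant degrees $d-j+1$ and $j$ on its two sides. Its spectral radius
is $\sqrt{j(d-j+1)}$.

(c) An edge leaving $x$ raises the unique smallest coordinate of some block, so
there is at most one such edge per block. All edges entering $x$ belong to the
unique block that attains the maximum. Give the edges of block $l$ the weight
$q_l=d_l/\sqrt d$. Then $\sum_lq_l=d_l/q_l=\sqrt d$. Also $q_l+1/q_l\leq\sqrt d$,
because $d\geq d_l+2\geq d_l^2/(d_l-1)$. So $\Lambda\leq\sqrt d$ by Lemma 1. Now
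consider vectors in $\{0,1\}^d$. Put $u=1$ on those with exactly one zero in every
block. Put $u=q_l$ on those with no zero in block $l$ and exactly one in every other
block. On the subgraph they span, $u$ is an eigenvector with eigenvalue $\sqrt d$.
This subgraph also shows that $D^+=L$ and $D^-=\max_ld_l$.\done

\head{Proof of Lemma 2} Let $h(\xi)=\xi^\top\Sigma^{-1/2}\tilde\beta$. The laws
$P_{n,h(\xi)}$ are locally asymptotically normal with identity information; let
$T_n$ be the central sequence. Assumptions 1 and 2 give
$\sqrt n\{g(\beta_n(h(\xi)))-g(\beta_0)\}/\sigma\to G(\xi)$. Suppose that
$\mathcal R_*<\infty$, and let finite sets $I_j$ increase to $\mathbf Q^d$. Choose
$n_j\uparrow\infty$ such that the risks with $M=j$ are at most $\mathcal R_*+1/j$
for all $\xi\in I_j$.

Along a further subsequence, $(T_n,\sqrt n\{\hat\theta-g(\beta_0)\}/\sigma)$
converges under $P_{n,0}$ to some $(X,\delta)$ in $\R^d\times[-\infty,\infty]$. By
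Le Cam's third lemma (van der Vaart (1998), Theorem 6.6), it also converges under
$P_{n,h(\xi)}$, now with $X\sim N(\xi,I_d)$ and the same conditional law of $\delta$
given $X$. Set $\tau(\infty)=\sup\tau$. By lower semicontinuity, the risk of
$\delta$ is at most $\mathcal R_*$ at rational $\xi$, and then at all $\xi$ by
Fatou's lemma. Replacing infinite values of $\delta$ by zero does not increase the
risk.\done

The next two lemmas concern the estimator (\ref{delta}). They and Theorem 3 rest
on the following observation.
\begin{itemize}
\item[(P)] For any finite family of nonnegative piecewise linear functions there is
$\eta>0$ such that, for every $x$, the members that are at most $\eta$ at $x$ have
a common zero.
\end{itemize}
Indeed, if a subfamily has no common zero, its sum is positive. The sum attains its
infimum, since a linear program with finite value has a solution. There are only
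finitely many subfamilies.

\head{Lemma A1} \emph{We have $|c|\leq Ck$, and $c$ has Lipschitz constant at most
$C^k$. As $k\to\infty$,}
\[
\sup_x\sum_{v\in V}\Big\{w_v(x)^2e^{c(x+v/2)}
+w_v(x-\tfrac v2)^2e^{-c(x-v/2)}\Big\}\leq\Lambda+o(1).
\]

\head{Proof} Each $w_v$ takes values in $[0,1]$ and has Lipschitz constant at most
$2k$. For $i\leq k$, the function $B^i\mathbf1$ is at least one, and it is a sum of
$(1+2m)^i$ products of at most $2i$ translates of the $w_v$. The first two claims
follow.

Fix $i$. A word of $i$ steps from $\{+,-\}\times V$ and a starting point $x$
determine a polygonal path. The sum of the $2i$ terms $\Delta_v$ along this path is
a nonnegative piecewise linear function of $x$. It vanishes exactly when each
$+$ step follows an edge forward and each $-$ step follows one backward. Distinct
words with this property give distinct walks, so at most $W_i$ of these functions
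have a common zero. A word contributes at most one to $A_k^i\mathbf1(x)$, and it
contributes only if its function is below $2i/k$ at $x$. By (P),
$A_k^i\mathbf1\leq W_i$ for all large $k$.

Hence for fixed $j$ and large $k$, Lemma 1(iv) gives
$B^j\mathbf1\leq(2j+1)^{m/2}(1+\Lambda)^j$. Also
$B^k\mathbf1\leq(\sup B^j\mathbf1)^{\lceil k/j\rceil}$. As $j$ is arbitrary,
$\sup(B^k\mathbf1)^{1/k}\leq1+\Lambda+o(1)$. By H\"older's inequality,
\[
Bu\leq\prod_{i=1}^k(B^i\mathbf1)^{1/k}=u\,(B^k\mathbf1)^{1/k}.
\]
Therefore $A_ku\leq(\Lambda+o(1))u$ uniformly.

If $w_v(y-v/2)$ and $w_{v'}(y)$ are both positive, then
\[
|v+v'|/2\geq G(y+v'/2)-G(y-v/2)>1-2/k .
\]
For large $k$ this forces $v=v'$. So when $w_v(x)>0$, only the term $v$ can be
nonzero in the sum in the numerator of $c(x+v/2)$, and the denominator is at least
$w_v(x)u(x)$. Since $u\geq1$, we obtain
\[
w_v(x)^2e^{c(x+v/2)}\leq\frac1k+w_v(x)w_v(x+\tfrac v2)\frac{u(x+v)}{u(x)} .
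\]
In the same way,
\[
w_v(x-\tfrac v2)^2e^{-c(x-v/2)}\leq\frac1k
+w_v(x-v)w_v(x-\tfrac v2)\frac{u(x-v)}{u(x)} .
\]
The sum over $v$ is at most $2m/k+A_ku(x)/u(x)$.\done

\head{Lemma A2} \emph{As $t\to\infty$, uniformly in $\xi\in\R^d$ and
$|r-t|\leq\sqrt t$,}
\[
P\{|\delta_t(X)-G(\xi)|>r\}\leq(\Lambda+o(1))\Pb(r).
\]
\emph{Moreover, with $p=t^2$,
$\sup_\xi\E|\delta_t(X)-G(\xi)|^p\leq(\Lambda/2+o(1))\E|Z_1|^p$.}

\head{Proof} Write $\xi=2tx$. By (\ref{mills}) we may restrict to $|Z|\leq r+1$.
Suppose that $\delta_t(X)-G(\xi)>r$, and let $v\in\mathcal A$ maximize $v^\top Z$.
By Lemma 1(i),
\begin{equation}\label{over}
v^\top Z\geq G(\xi+Z)-G(\xi)>r-c(X/2t)/t>r-1 .
\end{equation}
Thus $|v|>(r-1)/(r+1)$, so $v\in V$ for large $t$. Also $|Z-rv|^2\leq4r+1$, which
gives $X/2t=x+v/2+O(t^{-1/2})$. By homogeneity and (\ref{over}),
$\Delta_v(x)\leq Ct^{-1/2}$, so $w_v(x)=1-o(1)$. Since $C^k=t^{o(1)}$, we also have
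$c(X/2t)=c(x+v/2)+o(1)$. All these error terms have deterministic bounds that do
not depend on $\xi$ or $r$.

Overestimation therefore implies $v^\top Z>r-\{c(x+v/2)+o(1)\}/t$ for some $v\in V$
with $\Delta_v(x)\leq Ct^{-1/2}$. By (\ref{mills}), its probability is at most
\[
(1+o(1))\,\Pb(r)\sum_vw_v(x)^2e^{c(x+v/2)} .
\]
For underestimation, let $v$ maximize $-v^\top Z$. The same argument gives
$\Delta_v(x-v/2)\leq Ct^{-1/2}$ and $-v^\top Z>r+\{c(x-v/2)-o(1)\}/t$. Adding the two
bounds and applying Lemma A1 proves the first claim.

For the second, integrate the tail probability against $pr^{p-1}dr$. The range
$|r-t|\leq\sqrt t$ contributes at most $(\Lambda/2+o(1))\E|Z_1|^p$. The error never
exceeds $|Z|+Ck/t$, so for all $r$ the tail probability is at most
$C(1+r)^de^{Ck+|r-t|}e^{-r^2/2}$. Since $p\log r-r^2/2$ has its maximum at $t$ and
second derivative below $-1$,
\[
r^pe^{-r^2/2}\leq t^pe^{-t^2/2}e^{-(r-t)^2/2}.
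\]
By Stirling's formula,
\begin{equation}\label{stirling}
\E|Z_1|^p\sim2\sqrt\pi\,t^p\varphi(t).
\end{equation}
The range $r\leq1$ contributes at most one, so the range $|r-t|>\sqrt t$ contributes
$o(\E|Z_1|^p)$.\done

\head{Proof of Theorem 1} Lemma A2 gives the upper bounds. For the lower bounds,
fix $u$ as in (\ref{Lambda}) and put prior mass $u(x)^2$ at $2tx$. Fix $M>0$. To
each edge $x\to x'=x+v$ within the support of $u$, attach the cylinder
\[
\{t(x+x')+zv+y:\ |z|\leq M,\ y\perp v,\ |y|\leq M\}.
\]
By Lemma 1(ii), these cylinders are disjoint for large $t$. On each of them, keep
only the contributions of the two endpoints to the Bayes risk. Write the estimate as
$G(2tx)+t+s$. Then
\begin{equation}\label{bayes}
\begin{split}
R(\tau)\geq\chi_M\sum_{x\to x'}\int_{-M}^M\inf_s\big\{
&u(x)^2\varphi(z+t)\tau(|t+s|)\\
&+u(x')^2\varphi(z-t)\tau(|t-s|)\big\}\,dz,
\end{split}
\end{equation}
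where $\chi_M$ is the standard normal measure of a centered ball of radius $M$ in
$\R^{d-1}$. Apply (\ref{pair}) with $a=u(x)$, $b=u(x')$ and $r=t$.

For the zero-one loss, the integrand is at least
$ab\,\varphi(t)e^{-z^2/2}e^{-|\gamma|}$. Its integral is $(2+o(1))ab\,\Pb(t)$.

For the power loss with $p=t^2$, H\"older's inequality gives
\[
\inf_s\{e^{-\gamma}|t+s|^p+e^\gamma|t-s|^p\}
=2t^p\Big(\cosh\frac\gamma{p-1}\Big)^{1-p}\geq2t^pe^{-\gamma^2/(2p-2)} .
\]
Since $\gamma^2/(p-1)\to z^2$ uniformly on $[-M,M]$, the integral is at least
$(2+o(1))ab\,t^p\varphi(t)\int_{-M}^Me^{-z^2}dz$.

In both cases, sum over the edges, let $t\to\infty$ and then $M\to\infty$, and take
the supremum over $u$. For the power loss, compare with (\ref{stirling}).\done

\head{Proof of Theorem 2} Fix $t$ and $h$. Then
$X_n\equiv\sqrt n\Sigma^{-1/2}(\hat\beta-\beta_0)$ converges in distribution to
$X=\xi+Z$, where $\xi=\Sigma^{-1/2}\int\tilde\beta h\,dP_0$. With probability
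tending to one, $\hat{\mathcal B}$ consists of the gradients on the cells containing
$\beta_0$, and these are the gradients of $\tilde g_0$. Also with probability tending
to one, those retained in $\hat V$ are the ones with $|\Sigma^{1/2}b|=\sigma$. So
$\hat\sigma$ and the elements of $\hat V$ are consistent for $\sigma$ and the
elements of $V$.

Near $\beta_0$ we have $g(\beta)=g(\beta_0)+\tilde g_0(\beta-\beta_0)$. Hence,
uniformly over bounded $y$,
\[
\hat G(y)-\hat G(0)=G(X_n/2t+y)-G(X_n/2t)+o_P(1).
\]
Formula (\ref{c}) is a continuous function of finitely many increments of $G$, so
$\hat c=c(X_n/2t)+o_P(1)$. Thus $\sqrt n\{\hat\theta_t-g(\beta_n(h))\}/\sigma$
converges in distribution to $\delta_t(X)-G(\xi)$. The upper bounds follow from Lemma
A2, with $r=t-t^{-2}$ for the zero-one loss. The lower bounds follow from Lemma 2 and
Theorem 1.\done

\head{Proof of Theorem 3} Let $p=t^2$. Repeat the proof of Lemma A2 with the
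constant function $c=\log q$. The factor multiplying $\Pb(r)$ becomes
$iq+j/q+o(1)$, where $i$ counts the $v$ with $\Delta_v(x)\leq Ct^{-1/2}$ and $j$
counts those with $\Delta_v(x-v/2)\leq Ct^{-1/2}$. By (P), for large $t$ these
functions have a common zero $x'$. Then $2x'$ has at least $i$ leaving and $j$
entering edges. By Lemma 1(ii), $iq+j/q\leq\max\{D^+q,D^-/q,q+1/q\}$. So
$S_p\leq(\Lambda_0/2+o(1))\E|Z_1|^p$.

Conversely, write the adjustment as $(\log q)/t$. Let $x$ have $i$ leaving and $j$
entering edges, and take $\xi=2tx$. By Lemma 1(ii), for a small fixed $\eta>0$ we have
$G(\xi+Z)-G(\xi)=v^\top Z$ on the ball of radius $\eta t$ about $tv$ for each leaving
edge, and about $-tv$ for each entering edge. These balls are disjoint. By Laplace's
method they contribute $(iq+j/q+o(1))\E|Z_1|^p/2$ to the risk, uniformly in
$q\in[1/M,M]$. There is a vertex with $i=D^+$, one with $j=D^-$, and one with
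$i=j=1$. So the maximal risk is at least $(\Lambda_0/2+o(1))\E|Z_1|^p$ for such $q$.

The positive and negative parts of the error are monotone in $q$. Hence for
$q\notin[1/M,M]$ the maximal risk is at least $(M/2+o(1))\E|Z_1|^p$. Take
$M>\Lambda_0$ and apply Theorem 1.\done

The next lemma uses the notation of Section 4.1. From here on, $P_\xi$ and $\E_\xi$
refer to $X\sim N(\xi,I_d)$. Put $\xi_j\equiv2ta_j/\sigma_j^2$.

\head{Lemma A3} \emph{Suppose that
$\sup_\xi P_\xi\{|\delta-G(\xi)|\geq t\}\leq\alpha<1$. Then $\alpha\geq2\Pb(t)$, and
$P_{\xi_j}\{\delta\leq t\}\leq\alpha_j^-(\alpha)$ for every $j$ with
$G(a_j)=\sigma_j^2$.}

\head{Proof} For such $j$ we have $G(i\xi_j)=2it$. Let
$U_i=P_{i\xi_j}\{\delta\leq(2i-1)t\}$ and $U=\sup_{i\geq1}U_i\leq\alpha$. The event
$\{\delta>(2i+1)t\}$ has probability at most $\alpha-U_i$ under $i\xi_j$. By the
Neyman--Pearson lemma,
\[
U_{i+1}\geq\Pb\big(2t/\sigma_j-\Pb^{-1}(\alpha-U_i)\big).
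\]
By continuity the same inequality holds with $U$ on both sides, and in particular
$U<\alpha$. Write $\alpha-U=\Pb((t+b)/\sigma_j)$. The inequality then reads
$\Pb((t+b)/\sigma_j)+\Pb((t-b)/\sigma_j)\leq\alpha$. The left side is even in $b$ and
increasing in $|b|$. Every $j$ with $\sigma_j=1$ has $G(a_j)=\sigma_j^2$, so
$\alpha\geq2\Pb(t)$. In general we get $b\leq c_j(\alpha)$, and therefore
$U_1\leq U\leq\alpha-\alpha_j^+(\alpha)=\alpha_j^-(\alpha)$.\done

\head{Proof of Theorem 4} For the upper bounds, fix $\xi$ and evaluate $c_j$ and
$\alpha_j^\pm$ at $\alpha_0$. Put $\mu_j=a_j^\top\xi-G(\xi)\leq0$, and relabel so
that $\mu_1=0$. The error is $\max_jY_j$, where $Y_j=\mu_j-c_j+a_j^\top Z$.

For the lower bounds, it suffices to treat $\delta$ and $\alpha$ as in Lemma A3. Indeed,
we may apply the result at $t'>t$ and let $t'\downarrow t$, since $\alpha_0$ and the
$c_j(\alpha_0)$ are continuous in $t$. Let $\psi(X)$ be the conditional probability
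of $\{\delta>t\}$, so that $\E_0\psi\leq\alpha$. Let
\[
\ell_j=dP_{\xi_j}/dP_0=\exp\{2t(a_j^\top X-t)/\sigma_j^2\},\qquad
\lambda_j=\exp(-2tc_j/\sigma_j^2)\leq1 .
\]
At any level in (\ref{cj}), $\lambda_j\ell_j>1$ exactly when $a_j^\top X>t+c_j$. Hence
\begin{equation}\label{min}
\E_0\min\{1,\lambda_j\ell_j\}=\alpha_j^++\lambda_j\alpha_j^- .
\end{equation}

(i) The $Y_j$ are independent, so the coverage is
$\prod_jP\{Y_j\leq t\}-\prod_jP\{Y_j<-t\}$. As $\mu_j$ varies,
$P\{Y_j\leq t\}=\Phi(\Phi^{-1}(s)+2t/\sigma_j)$ is a concave function of
$s=P\{Y_j<-t\}$. So the coverage is smallest when each $\mu_j$, $j>1$, is $0$ or
$-\infty$. It then equals
\[
\prod_{j\in I}(1-\alpha_j^+)-\prod_{j\in I}(\alpha_0-\alpha_j^+)
\]
for a nonempty set $I$, with $\sum_{j\in I}\alpha_j^+\leq\alpha_0$. Replacing two of
the numbers $\alpha_j^+$, say $a$ and $b$, by the single number $a+b$ does not
increase this expression. To see this, note that
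\[
(1-a)(1-b)=(1-a-b)+ab,\qquad(\alpha_0-a)(\alpha_0-b)\leq(\alpha_0-a-b)+ab,
\]
and that the remaining factors of the first product dominate those of the second.
When one number is left, the expression equals $1-\alpha_0$. Thus
$\bar\alpha\leq\alpha_0$.

For the lower bound, suppose that $\alpha<\alpha_0$. Then $\alpha_0>2\Pb(t)$, so
$\sum_j\alpha_j^+=\alpha_0$. Here and below, $\alpha_j^\pm$ and $\lambda_j$ without an
argument are evaluated at $\alpha_0$. Since $\alpha_j^+(\cdot)$ decreases,
$\alpha_j^-(\alpha)\leq(\alpha/\alpha_0)\alpha_j^-$. Put
$S=\alpha_0+\sum_j\lambda_j\alpha_j^-$. Lemma A3 applies to every $j$, and the $\ell_j$
are independent. So for $0<s\leq1$, by (\ref{min}),
\begin{equation}\label{finite}
\begin{split}
\frac\alpha{\alpha_0}\{\alpha_0+s(S-\alpha_0)\}
&\geq\E_0\Big[\psi+(1-\psi)s\sum_j\lambda_j\ell_j\Big]
\geq\E_0\min\Big\{1,s\sum_j\lambda_j\ell_j\Big\}\\
&\geq1-\E_0\prod_j\big(1-s\min\{1,\lambda_j\ell_j\}\big)\geq1-e^{-sS}.
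\end{split}
\end{equation}
Let $y=\sqrt{2\alpha_0}$. If $S\leq y$, then $s=1$ gives
$\alpha/\alpha_0\geq1-S/2\geq1-y$. Otherwise $s=y/S$ gives
$\alpha/\alpha_0\geq(y-y^2/2)/(y+y^2/2)\geq1-y$.

(ii) Call a term negligible if it is $O(e^{-\kappa t^2}\Pb(t))$ for some $\kappa>0$,
with constants that depend only on $J$ and $\rho$. Note that
$2\Pb(t)\leq\alpha_0\leq(J+1)\Pb(t)$. Choose $\epsilon>0$ with
$(1-\epsilon)^2>(1+\rho)/2$ and $\epsilon<1$.

If $c_j-\mu_j\geq\epsilon t$ for all $j>1$, the error probability is at most
$\alpha_1^++\alpha_1^-+J\Pb((1+\epsilon)t)$, which is $\alpha_0$ plus a negligible
term. Otherwise $c_j-\mu_j<\epsilon t$ for some $j>1$. Overestimation has probability
at most $\sum_i\alpha_i^+\leq\alpha_0$. For large $t$, underestimation requires both
$a_1^\top Z/\sigma_1$ and $a_j^\top Z/\sigma_j$ to be below $-(1-\epsilon)t$; for the
first we use $\alpha_1^-\leq(J+1)\Pb(t)$. Their sum has variance at most $2+2\rho$, so
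this event has negligible probability.

For the lower bound, evaluate $\alpha_j^\pm$ and $\lambda_j$ at $\alpha$. If
$\sigma_j<\rho$, then $\alpha_j^+\leq\Pb(t/\rho)$ is negligible. If
$\sigma_j\geq\rho$, then $G(a_j)=\sigma_j^2$. Let $F_j$ be the event that
$a_j^\top X/\sigma_j>a_i^\top X/\sigma_i$ for all $i\neq j$. By Lemma A3 and
(\ref{min}),
\[
\E_0[\psi1_{F_j}]+\lambda_j\alpha_j^-\geq\E_0[1_{F_j}\min\{1,\lambda_j\ell_j\}]
\geq\alpha_j^++\lambda_j\alpha_j^--\E_0[1_{F_j^c}\ell_j^{1/2}].
\]
The last expectation is negligible, because it equals
\[
e^{-|\xi_j|^2/8}P_{\xi_j/2}(F_j^c)\leq Je^{-t^2/2}\,\Pb\big(t\sqrt{(1-\rho)/2}\big).
\]
The $F_j$ are disjoint, so $\sum_j\alpha_j^+(\alpha)\leq\alpha+\epsilon_t$ with
$\epsilon_t$ negligible. Since the $\alpha_j^+(\cdot)$ decrease, this gives
$\alpha_0\leq\alpha+\epsilon_t$.\done

\head{Proof of Theorem 5} If a subset $S$ of the unit sphere has diameter at most
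$2/t$, then for large $t$,
\begin{equation}\label{cap}
P\Big\{\sup_{v\in S}v^\top Z>r\Big\}\leq C\Pb(r),\qquad t\leq r\leq2t .
\end{equation}
Indeed, write $Z=zv_0+y$ with $v_0\in S$ and $y\perp v_0$. The supremum is at most
$\max\{z,0\}+2|y|/t$. The event $|y|>rt/2$ has probability $o(\Pb(r))$. Off this
event, condition on $y$ and use $\Pb(r-b)\leq e^{b(r+1)}\Pb(r)$ for $b\geq0$.

(i) Write $G(x)=\max_{a\in K}a^\top x$, with $K$ compact and $\max_{a\in K}|a|=1$.
Cover the sphere by the closed caps $S_j$ of radius $1/t$ about the points of a
maximal $1/t$-separated set. There are $O(t^{d-1})$ caps, and any ball of radius $C/t$
meets a bounded number of them. Let
\[
r_j=\inf\{t/|a|:\ a\in K\setminus\{0\},\ a/|a|\in S_j\},
\]
so that $\min_jr_j=t$. Keep only the $j$ with $r_j\leq t+1$, and let $v_j\in S_j$ be
the direction of a minimizer. Put $s^2=\sum_j\Pb(r_j)^2$, and define $\zeta$ by
$\Pb(\zeta)=s$. Then $t-1\leq\zeta\leq t$ for large $t$.

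Consider the estimator $\max_{a\in K}\{a^\top X-t+\zeta|a|\}$. Using a maximizer of
$a^\top\xi$, we see that it underestimates by more than $t$ with probability at most
$s$. Overestimation implies $a^\top Z/|a|>2t/|a|-\zeta$ for some nonzero $a\in K$. For
directions in the discarded caps this forces $|Z|>t+1$, which has probability $o(s)$.
By (\ref{cap}) and the log-concavity of $\Pb$, the other caps contribute at most
\[
C\sum_j\Pb(2r_j-\zeta)\leq C\sum_j\Pb(r_j)^2/\Pb(\zeta)=Cs .
\]

For the lower bound, put prior mass $1/2$ at the origin and $\pi_j/2$ at $2r_jv_j$,
where $\pi_j=\Pb(r_j)^2/s^2$. Note that $G(2r_jv_j)\geq2t$. Let $f_0$ and $f_j$ be the
normal densities with these means. Each point lies in a bounded number of the
cylinders
\[
Q_j=\{(r_j+z)v_j+y:\ |z|\leq3,\ y\perp v_j,\ |y|\leq1\}.
\]
Since $0\leq\log\pi_j^{-1/2}\leq2t$, formula (\ref{pair}) gives
\[
2\alpha^*(t)\geq\int\min\Big\{f_0,\sum_j\pi_jf_j\Big\}
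\geq\frac1C\sum_j\int_{Q_j}\min\{f_0,\pi_jf_j\}
\asymp\sum_j\sqrt{\pi_j}\,\Pb(r_j)=s .
\]
Thus $\alpha^*(t)\asymp s$. Finally,
\[
P\{G(Z)>\sqrt2t\}\asymp\sum_j\Pb(\sqrt2r_j)\asymp ts^2 .
\]
In the first relation, the upper bound follows from (\ref{cap}) and (\ref{mills}). The
lower bound follows from the bounded overlap of the sets
$\{(\sqrt2r_j+z)v_j+y:0<z\leq1,\ y\perp v_j,\ |y|\leq1\}$, on which $G>\sqrt2t$.

(ii) Put $N=\vol(V)(t^2/2\pi)^{\nu/2}$ and $\Lambda_t=(2^{-\nu/2}N)^{1/2}$. We must
show that $\alpha^*(t)\sim\Lambda_t\Pb(t)$. We use the leading term of the
Hotelling--Weyl tube formula (see Sun (1993)): as $r\to\infty$,
\begin{equation}\label{tube}
P\{G(Z)>r\}\sim\vol(V)(r^2/2\pi)^{\nu/2}\,\Pb(r).
\end{equation}

For the lower bound, give equal prior weights to the origin and to the uniform law on
$2tV$. Then $2\alpha^*(t)\geq\E_0\min\{1,\ell(X)\}$, where
$\ell(x)=\vol(V)^{-1}\int_Ve^{2tv'^\top x-2t^2}dv'$. Consider the points
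$x=(t+z)v+y$, where $v\in V$, $|z|\leq1$, $|y|\leq M$, and $y$ is orthogonal to $v$ and
to the tangent space of $V$ at $v$. For large $t$ this parametrization is one-to-one,
with Jacobian $(1+o(1))t^\nu$. Uniformly in $v'\in V$,
\[
v'^\top x=t+z-(t+O(1))|v'-v|^2/2 .
\]
Laplace's method gives
$\ell(x)\sim e^{2tz}(\pi/t^2)^{\nu/2}/\vol(V)=e^{2tz}(\Lambda_t/N)^2$. Hence, up to a
factor that tends to one as $t\to\infty$ and then $M\to\infty$, $2\alpha^*(t)$ is at
least
\[
N\int_{-1}^1\min\{\varphi(z+t),(\Lambda_t/N)^2\varphi(z-t)\}\,dz\sim2\Lambda_t\Pb(t),
\]
by (\ref{pair}).

For the upper bound, let $\mathcal L$ be the subspace of those $x$ for which
$v^\top x$ is constant on $V$. Fix a small $\eta>0$. Use the estimator $G(X)-b/t$,
where
\[
e^b=\begin{cases}
2^{\nu/2}\Lambda_t=N/\Lambda_t,&\text{if }\dist(X/t,V+\mathcal L)\leq2\eta,\\
\Lambda_t,&\text{otherwise.}
\end{cases}
\]
Write $\xi=tx$, let $v_0\in V$ maximize $v^\top x$, and restrict to $|Z|\leq t+1$. All
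$o(1)$ terms below are uniform in $x$. Under overestimation, a maximizer $v$ of
$v^\top X$ satisfies
\begin{equation}\label{o}
v^\top Z>t+b/t,\qquad G(x)-v^\top x\leq1/t,\qquad Z/t=v+o(1).
\end{equation}
Under underestimation, $v_0^\top Z<-t+b/t$. So $Z/t=-v_0+o(1)$, and
\begin{equation}\label{u}
(v-v_0)^\top(x-v_0)\leq o(1)\quad\text{for all }v\in V.
\end{equation}

First suppose that $\dist(x,\mathcal L)\leq\eta$. Then (\ref{u}) would give
$1-v^\top v_0\leq2\eta+o(1)$ for all $v\in V$, which is false for small $\eta$. Under
(\ref{o}) we have $e^b=N/\Lambda_t$. By (\ref{tube}), the error probability is at most
$(1+o(1))\Lambda_t\Pb(t)$.

Now suppose that $\dist(x,\mathcal L)>\eta$. Let $x'$ be the normalized projection of
$x$ on $\mathcal L^\perp$. The $1/t$-neighborhood in $V$ of
$\{v:G(x)-v^\top x\leq1/t\}$ lies in $\{v:G(x')-v^\top x'\leq(1+1/\eta)/t\}$. A
nonconstant analytic function on $V$ attains its maximum on a null set. By
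compactness, the volume of the last set therefore tends to zero uniformly in $x'$. So
the directions allowed by (\ref{o}) are covered by $o(t^\nu)$ caps of radius $1/t$. By
(\ref{cap}), overestimation has probability
$o(t^\nu)\Pb(t)/\Lambda_t=o(\Lambda_t\Pb(t))$.

It remains to bound underestimation in this case. If
$\dist(x-v_0,V+\mathcal L)>3\eta$, then $e^b=\Lambda_t$ whenever it occurs, and its
probability is at most $(1+o(1))\Lambda_t\Pb(t)$. Otherwise $x-v_0$ is within $3\eta$
of $v_1+\mathcal L$ for some $v_1\in V$. Then (\ref{u}) with $v=v_1$ gives
$|v_1-v_0|\leq4\sqrt\eta$. So under underestimation, $X/t$ is within $C\sqrt\eta$ of
$v_0+\mathcal L$, where from here on $C$ does not depend on $\eta$.

Parametrize $V$ near $v_0$ by $v=v_0+y+Q(y)$, where $y$ is tangent at $v_0$ and
$Q(y)=O(|y|^2)$ is normal to the tangent space. Then $\xi^\top y=0$ and
$Q(y)\perp\mathcal L$, and $|v|=1$ gives $v_0^\top Q(y)=-(|y|^2+|Q(y)|^2)/2$. Let $Z_T$
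be the tangent component of $Z$, and choose $y=Z_T/t=o(1)$. We obtain
\[
G(X)-G(\xi)\geq v_0^\top Z+y^\top Z+Q(y)^\top X
\geq v_0^\top Z+(1-C\sqrt\eta)\frac{|Z_T|^2}{2t}.
\]
The vector $Z_T$ is $\nu$-dimensional standard normal and independent of $v_0^\top Z$.
Since $\Pb(r+s)\leq e^{-rs}\Pb(r)$ for $r,s\geq0$, underestimation has probability at
most
\[
(1+o(1))\,2^{\nu/2}\Lambda_t\Pb(t)\,\E e^{-(1-C\sqrt\eta)|Z_T|^2/2}
=(1+o(1))\Big(\frac2{2-C\sqrt\eta}\Big)^{\nu/2}\Lambda_t\Pb(t).
\]
Let $t\to\infty$ and then $\eta\downarrow0$.\done

\end{document}
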